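\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\newtheorem*{remark}{Remark}

\def\E{\mathbb E}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}

\title[Trace formula with critical white noise]{Trace formula for a potential well with critical white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a one-dimensional semiclassical Schr\"odinger operator with a smooth potential well and a white noise of strength $\sigma\hbar$. At this strength the usual damping factor for the oscillations of the mean density of states diverges at the turning points.

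Our main result is a trace formula for the mean spectrum, valid for every $\sigma>0$ and every repetition of the classical orbit. Each turning point contributes a power of $\hbar$, a product of gamma functions and a correction to the Maslov phase. The proof solves the connection problem for the stochastic Airy operator. In particular, it extends to all $\beta>0$ the asymptotics of the soft edge density found for even $\beta$ by Desrosiers and Forrester (2006).
\end{abstract}

\maketitle

\section{Introduction}

Frisch and Lloyd \cite{FL} and Halperin \cite{Ha} computed the density of states of a particle in a white noise potential by treating the logarithmic derivative of the wave function as a diffusion. Kritchevski, Valk\'o and Vir\'ag \cite{KVV} studied a particle in a box when the noise is \emph{critical}, that is, when it moves the levels by amounts comparable with their spacing; see \cite{DuLa} for the continuum model. There the $m$-th harmonic of the mean density is damped by a factor $e^{-\mathrm{const}\cdot m^2}$, an analogue of Dingle's factor \cite{Di}.

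Here we replace the box by a smooth well and consider
\begin{equation}\label{H}
H=-\hbar^2\frac{d^2}{dx^2}+V(x)+\sigma\hbar B'(x),\qquad \hbar\to0,
\end{equation}
where $B$ is a standard Brownian motion. For $\sigma=0$ the spectrum is given by the Bohr--Sommerfeld rule \cite{CdV}. Equivalently, it obeys a trace formula \cite{Gu}, in which the $m$-fold classical orbit of energy $E$ and action $S$ has the weight $(-1)^me^{imS/\hbar}$. Averaging the noise along the orbit suggests multiplying this weight by
\[
\exp\Big(-\frac{3\sigma^2m^2}{4}\int_{x_-}^{x_+}\frac{dx}{E-V(x)}\Big),
\]
where $x_\pm$ are the turning points. But this integral diverges. The true weight depends on a connection problem at $x_\pm$, where the noise is not a small perturbation.

Near $x_\pm$ the operator \eqref{H} rescales to the stochastic Airy operator of Ram\'irez, Rider and Vir\'ag \cite{RRV} with $\beta=4|V'(x_\pm)|/\sigma^2$. To our knowledge, the oscillations of the mean density were known even for this model operator only at special values of $\beta$. The case $\beta=1$ is treated in \cite{FFG}. Desrosiers and Forrester \cite{DF} handled even $\beta$ by means of a $\beta$-fold integral, see also \cite{DL}, and they discussed the extension to general $\beta$. The high energy limit theorems of \cite{LP,PP} hold for all $\beta$, but they do not give the oscillating terms of the mean density.

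We determine the weight for all $\sigma>0$ in Theorem \ref{result}. Put
\begin{equation}\label{Am}
c_\pm=\frac{\sigma^2}{2|V'(x_\pm)|},\qquad A_m(c)=\prod_{j=1}^{|m|}\frac{\Gamma(1+jc)}{\Gamma(1-(j-1)c)}.
\end{equation}
The divergent integral must be cut off at a quarter of the Airy length $(\hbar^2/|V'(x_\pm)|)^{1/3}$ from each turning point, which produces a factor of order $\hbar^{m^2(c_-+c_+)}$. In addition, each turning point multiplies the weight by $A_m(c_\pm)e^{i\pi mc_\pm/2}$. We have not found this formula in the literature, even as a conjecture. It gives the leading coefficient of each harmonic of the mean spectrum; we do not study fluctuations. For the model operator we obtain an expansion to all orders, which settles the general $\beta$ case of the problem of \cite{DF} at the soft edge (Theorem \ref{airy}).

The averaging of a random Pr\"ufer phase is used much as in \cite{VV,KVV}. The exponents quadratic in $m$ are of the kind predicted by Haldane \cite{Hal} for one-dimensional quantum fluids, and the products $A_m$ appear for even $\beta$ in \cite{DF}. The step which identifies the constants is an analytic continuation in $\beta$. It rests on the M\"obius invariance of the $H^{1/2}$ seminorm, and it ends with Carlson's theorem, as in Selberg's evaluation of his integral \cite[Chapter 4]{Fo}.

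Section \ref{prelim} collects facts about the Riccati diffusion, and Section \ref{averaging} follows its law through the allowed region. In Section \ref{airyS} we solve the connection problem. The trace formula is proved in Section \ref{traceS} and applied in Section \ref{BS}. The appendices contain the computation for even $\beta$ and some checks.

\section{Preliminaries on the Riccati diffusion}\label{prelim}

We recall the facts we need; details can be found in \cite{FN} and \cite[Section 3]{RRV}. Fix $c>0$, and let $Z$ be $\sqrt{2c}$ times a two-sided standard Brownian motion. For a smooth function $W$ the equation $\psi''=-(W+Z')\psi$ is understood as the linear system
\begin{equation}\label{linear}
\psi'=\xi-Z\psi,\qquad \xi'=-(W+Z^2)\psi+Z\xi .
\end{equation}
The function $q=-\psi'/\psi$ solves
\begin{equation}\label{riccati}
dq_s=(W(s)+q_s^2)\,ds+dZ_s .
\end{equation}
It takes values in the circle $\R\cup\{\infty\}$ and passes from $+\infty$ to $-\infty$ at each zero of $\psi$. The flow of \eqref{riccati} consists of M\"obius maps which depend continuously on $W$ and $Z$ in the uniform norm. By the oscillation theorem, the solution started from $-\infty$ at the left end of an interval makes as many passages as there are nonpositive Dirichlet eigenvalues of $-d^2/ds^2-W-Z'$ on this interval.

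The angle $\vartheta$ defined by $q=-\cot(\vartheta/2)$ solves a stochastic equation with coefficients $O(1+|W|)$. Hence each moment of the number of passages is bounded by a polynomial in $\sup|W|$ and the length of the interval.

The vector fields $\partial_q$ and $(W+q^2)\partial_q$ satisfy H\"ormander's parabolic condition on the circle, because $[[\partial_q,(W+q^2)\partial_q],(W+q^2)\partial_q]=2(q^2-W)\partial_q$ does not vanish at $\infty$. So after the initial time the law of $q_s$ has a density which is smooth in both variables \cite{Ho}. For $W=0$ the transition density is also smooth in the starting point \cite{IK}, and therefore bounded at time $1$. Comparing with this case by Girsanov's theorem and the Cauchy--Schwarz inequality, we get the following.

\begin{lem}\label{L2}
If $q$ solves \eqref{riccati} on $[s-1,s]$, then $q_s$ has a density on the circle whose $L^2$ norm is bounded in terms of $c$ and $\sup_{[s-1,s]}|W|$.
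\end{lem}

In a forbidden region the diffusion forgets its starting point; compare \cite[Section 4]{DLV}. Let $q^R$ denote the solution started from $-\infty$ at time $-R$.

\begin{lem}\label{forget}
For $\kappa>0$ there is a random variable $R_0\ge1$ with finite moments, depending only on $\kappa$ and $Z$, with the following property. Let $s_0<-R_0$, let $W(s)\le-\kappa|s|$ on $[s_0,-R_0]$, and let $q_{s_0}\in[-\infty,-4|s_0|^{1/4}]$. Then $q_s\le-|s|^{1/4}$ on $[s_0,-R_0]$, and
\[
0\le q_s-q_s^R\le \frac{2}{e^{2(s+R)}-1}\qquad\text{for } s_0\le-R<s\le-R_0 .
\]
\end{lem}

\begin{proof}
Put $\eta(s)=|s|^{1/4}$. Take the least $R_0\ge\max(1,400\kappa^{-2})$ such that $|Z_u-Z_s|\le\eta(s)$ whenever $s\le-R_0$ and $s\le u\le s+1$. Its moments are finite by the Gaussian tail bound.

Suppose that $q$ first reaches $-\eta$ at a time $s\le-R_0$, and let $s'$ be the last earlier time at which $q=-4\eta$. On $[s',s]$ we have $W+q^2\le-20\eta^2+16\eta^2$. Cutting $[s',s]$ into unit intervals gives $Z_s-Z_{s'}\le\eta(s')+2\int_{s'}^s\eta$. Hence $q_s-q_{s'}\le\eta(s')$, whereas $q_s-q_{s'}=4\eta(s')-\eta(s)\ge3\eta(s')$. This contradiction proves the first claim.

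The difference $\delta=q-q^R\ge0$ satisfies $\delta'=(2q-\delta)\delta\le-2\delta-\delta^2$, which gives the second claim.
\end{proof}

To the right of a simple zero $s^0$ of $W$, where $W>0$, we define a new time $\tau$ and a \emph{phase} $\vp$ by
\[
\tau=2\int_{s^0}^s\sqrt W,\qquad q=-\sqrt W\cot(\vp/2).
\]
We choose the branch for which $\lfloor\vp/2\pi\rfloor$ is the number of passages made so far. The change of variables in \eqref{riccati} shows that $\vp_\tau$ is a diffusion with generator
\begin{equation}\label{gen}
\cL=\partial_\vp+\cM,\qquad \cM=f\sin\vp\,\partial_\vp+g\,(w\partial_\vp)^2,\qquad w=1-\cos\vp,
\end{equation}
where $f=W'/(4W^{3/2})$ and $g=c/(2W^{3/2})$.

\section{Averaging in the allowed region}\label{averaging}

In this section $\vp_\tau$, $1\le\tau\le\tau_*$, is any diffusion with generator \eqref{gen} such that
\begin{equation}\label{bounds}
|\partial_\tau^jf|+|\partial_\tau^jg|\le C_j\tau^{-1-j}\quad(j\ge0),\qquad g\ge\kappa/\tau .
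\end{equation}
The estimates depend on $f$ and $g$ only through $C_j$ and $\kappa$, and they are uniform in $\tau_*$. We write
\[
a_k(\tau)=\E e^{ik\vp_\tau},\qquad D(\tau)=\frac32\int_1^\tau g .
\]

Assign the weight $j+1$ to $\partial_\tau^jf$ and $\partial_\tau^jg$. A \emph{symbol of weight $j$} is a homogeneous polynomial of weight $j$ in these functions. It is $O(\tau^{-j})$.

\begin{lem}\label{normal}
Fix $n\ge2$. For every $m\in\Z$ there are functions
\[
v_m=e^{im\vp}+\sum_{j=1}^{n-1}v_{m,j},\qquad \mu_m=im-\tfrac32gm^2+\sum_{j=2}^{n-1}\mu_{m,j}
\]
such that $(\partial_\tau+\cL)v_m=\mu_mv_m+O(\tau^{-n})$. Here $\mu_{m,j}$ is a symbol of weight $j$, and $v_{m,j}$ is a combination of the $e^{ik\vp}$ with $0<|k-m|\le2j$ whose coefficients are symbols of weight $j$.

There are also $v_*=\vp+\sum v_{*,j}$ and $\mu_*=1+\sum\mu_{*,j}$ of the same kind with $(\partial_\tau+\cL)v_*=\mu_*+O(\tau^{-n})$.
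\end{lem}

\begin{proof}
The operator $\cM$ shifts frequencies by at most $2$, and the coefficient of $e^{im\vp}$ in $\cM e^{im\vp}$ is $-\frac32gm^2$. With $v_{m,0}=e^{im\vp}$, the terms of weight $j$ give
\[
(\partial_\vp-im)v_{m,j}=\mu_{m,j}e^{im\vp}-(\partial_\tau+\cM)v_{m,j-1}+\sum_{0<l<j}\mu_{m,l}v_{m,j-l}.
\]
Choose $\mu_{m,j}$ so that the frequency $m$ is absent on the right, and solve for $v_{m,j}$. The equations $\partial_\vp v_{*,j}=\mu_{*,j}-(\partial_\tau+\cM)v_{*,j-1}$ are solved in the same way.
\end{proof}

Put $y_m(\tau)=\E v_m(\tau,\vp_\tau)$; note that $y_0=1$. Inverting the definition of $v_m$ by iteration, we obtain a finite sum
\begin{equation}\label{invert}
a_k=\sum_mb_{km}y_m+O(\tau^{-n}),
\end{equation}
in which $b_{km}-\delta_{km}$ is a sum of symbols of weight at least $\max(1,|k-m|/2)$.

\begin{cor}\label{modes}
1) For $1\le\tau'\le\tau$ we have
\[
y_m(\tau)=y_m(\tau')\exp\int_{\tau'}^\tau\mu_m+O(\tau'^{\,1-n}).
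\]

2) Let $\frac32\kappa M^2\ge L$ and $n\ge L+2$. Then $y_m=O(\tau^{-L})$ for each $|m|\ge M$, and $a_k=O(\tau^{-L})$ for each $|k|\ge M+2L$.

3) Put $z_m=y_me^{-im\tau+m^2D(\tau)}$. If $n\ge\frac32C_0m^2+2$, then $z_m(\tau)-z_m(\tau')=O(1/\tau')$ for $1\le\tau'\le\tau$.
\end{cor}

\begin{proof}
It\^o's formula gives $y_m'=\mu_my_m+O(\tau^{-n})$, and $\re\mu_m\le-\frac32\kappa m^2/\tau+O(\tau^{-2})$. Variation of constants and \eqref{invert} prove 1) and 2). For 3) note that $z_m'=O(\tau^{-2})z_m+O(\tau^{-2})$.
\end{proof}

These bounds are not uniform in $k$. The noise vanishes at $\vp=0$, so to control all high frequencies at once we use a modified energy, in the spirit of hypocoercivity \cite{Vi}.

\begin{prop}\label{high}
Assume that $\vp_1$ modulo $2\pi$ has a density with $L^2$ norm at most $C_0$. Then for every $L$ and all sufficiently large $K$
\[
\sum_{|k|>K}|a_k(\tau)|^2=O(\tau^{-2L}).
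\]
\end{prop}

\begin{proof}
By approximation we may assume that the density $G(\tau,\vp)$ is smooth. Let $h$ be its projection to the frequencies $|k|>K$. With primes denoting $\partial_\vp$, we have
\[
\partial_\tau h=-h'-f(h\sin\vp)'+g\big(w(wh)'\big)'+r .
\]
The term $r$ is the commutator of the projection with $\cM^*$, applied to $G$. It involves only the $a_k$ with $K-1\le|k|\le K+2$. So for large $K$ Corollary \ref{modes} gives $\|r\|=O(\tau^{-L-1})$, where $\|\cdot\|$ is the $L^2$ norm.

Let $\eta$ be a periodic function with $\eta'=w^2-\frac32$. For a large constant $R$ put
\[
\Theta=1+R\eta/\tau,\qquad \mathcal E=\int\Theta h^2,\qquad u=wh .
\]
Choose $\tau_R$ so that $|\Theta-1|,|\Theta'|,|\partial_\tau\Theta|\tau\le\frac12$ for $\tau\ge\tau_R$. We have
\begin{gather*}
-2\int\Theta hh'=\frac R\tau\Big(\|u\|^2-\frac32\|h\|^2\Big),\\
2g\int\Theta h(wu')'=-2g\int\big(\Theta u'+(\Theta'w-\Theta w')h\big)u'\le-\frac g2\|u'\|^2+Cg\|h\|^2 .
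\end{gather*}
After an integration by parts, the terms with $f$ and $\partial_\tau\Theta$ are at most $C\|h\|^2/\tau$. Here $C$ does not depend on $R$ or $K$. Thus
\[
\partial_\tau\mathcal E\le\frac1\tau\Big(R\|u\|^2-\frac\kappa2\|u'\|^2-\Big(\frac{3R}2-C\Big)\|h\|^2\Big)+3\|h\|\,\|r\| .
\]
The function $u$ contains only frequencies $|k|\ge K$, so $\|u'\|\ge K\|u\|$. Take $R>\max(2C,6L)$ and $\kappa K^2\ge2R$. Then
\[
\partial_\tau\mathcal E\le-\frac R{3\tau}\mathcal E+O(\tau^{-2L-1}).
\]
The same computation for $G$ with $\Theta=1$ shows that $\|G\|$ is bounded on $[1,\tau_R]$. Hence $\mathcal E=O(\tau^{-2L})$.
\end{proof}

\section{The Airy diffusion}\label{airyS}

Now let $W(s)=s$. By Lemma \ref{forget}, the solutions $q^R$ converge almost surely as $R\to\infty$. We call the limit $q$ the \emph{Airy diffusion}. Solutions started at a time $s_0$ anywhere in $[-\infty,-4|s_0|^{1/4}]$ converge to $q$ as $s_0\to-\infty$, uniformly in the starting point. In this case
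\[
\tau=\frac43s^{3/2},\qquad f=\frac1{3\tau},\qquad g=\frac{2c}{3\tau},\qquad D(\tau)=c\log\tau .
\]
By Corollary \ref{modes} the limit
\[
C_m(c)=\lim_{\tau\to\infty}\tau^{cm^2}e^{-im\tau}y_m(\tau)
\]
exists for large $n$. It does not depend on $n$, since raising $n$ changes $y_m$ by $O(\tau^{-n})$. We have $C_0(c)=1$ and $C_{-m}(c)=\overline{C_m(c)}$. Our aim is to compute these connection coefficients.

Put $\beta=2/c$. Let $\rho(x)$ be the mean density of the eigenvalues of the stochastic Airy operator $-d^2/dt^2+t+\frac2{\sqrt\beta}B'(t)$ on $[0,\infty)$ with the Dirichlet condition. By \cite[Section 3]{RRV}, the eigenvalues of its Dirichlet truncations converge to its eigenvalues, and the number of these below a given level has a geometric tail. The substitution $t=x-s$ and the oscillation theorem then show that $\int_{-\infty}^x\rho$ is the expected number of passages of $q$ up to time $x$. At $\vp=0$ the drift in \eqref{gen} is $1$ and the noise vanishes, so the probability flux through this point is the density $G(\tau,0)$. Therefore
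\begin{equation}\label{flux}
\rho(x)=\frac{\sqrt x}\pi\sum_{k\in\Z}a_k(\tau),\qquad\tau=\tfrac43x^{3/2}.
\end{equation}

\begin{prop}\label{expansion}
There are polynomials $d_{m,j}(c)$, with $d_{m,0}=1$, such that for every $L$
\begin{equation}\label{rhoexp}
\rho(x)=\frac{\sqrt x}{\pi}\Big(\sum_{cm^2+j<L}C_m(c)\,d_{m,j}(c)\,e^{im\tau}\tau^{-cm^2-j}+O(\tau^{-L})\Big)
\end{equation}
as $x\to+\infty$. The sum is over $m\in\Z$ and $j\ge0$.
\end{prop}

\begin{proof}
A symbol of weight $j$ is now $\tau^{-j}$ times a polynomial in $c$. Put
\[
e_m(\tau)=e^{im\tau}\tau^{-cm^2}\exp\Big(-\sum_{j=2}^{n-1}\frac{\tau\mu_{m,j}(\tau)}{j-1}\Big),
\]
so that $e_m'=\mu_me_m$. Integrating $(y_m/e_m)'$ from $\tau$ to infinity gives $y_m=C_m(c)e_m+O(\tau^{1-n})$ for large $n$. Together with \eqref{invert} and Corollary \ref{modes}, this expands any finite part of the sum \eqref{flux}.

It remains to bound the tail. Let $X=\partial_\vp\circ w$, so that $\cM^*=-f\partial_\vp\circ\sin\vp+gX^2$. For $P=\partial_\vp^j$ we have $PX^2=X^2P+2X[P,X]+[[P,X],X]$. Both commutators have order $j$, and $X+X^*$ has order zero. The Cauchy--Schwarz inequality thus gives $\partial_\tau\|G\|_{H^2}^2\le C\tau^{-1}\|G\|_{H^2}^2$, so $\|G\|_{H^2}$ grows at most polynomially. With $h$ as in Proposition \ref{high},
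\[
\sum_{|k|>K}|a_k|\le C\|h\|_{H^1}\le C\|h\|^{1/2}\|G\|_{H^2}^{1/2},
\]
and this is $O(\tau^{-L})$ for large $K$.
\end{proof}

Next we let $c$ become complex. For a function $u$ on the line, taken modulo constants, put
\[
\|u\|_{1/2}^2=\iint\frac{|u(p)-u(q)|^2}{(p-q)^2}\,dp\,dq=\int|k|\,|\hat u(k)|^2dk .
\]
The first expression shows that this Hilbert norm is M\"obius invariant. For a Schwartz function $J$ with $\int J=0$ put $\|J\|_{-1/2}^2=\int|\hat J(k)|^2|k|^{-1}dk$. Then $|\int uJ|\le\|u\|_{1/2}\|J\|_{-1/2}$, and $\|J\|_{-1/2}$ is unchanged by affine transformations of the measure $J\,dq$.

\begin{prop}\label{holo}
Let $x\ge-1$, and let $\Phi$ be a smooth function on the circle. The function $c\mapsto\E\Phi(q_x)$ extends holomorphically to $\re c>0$. There are absolute constants $A$ and $C$ such that the extension is bounded by
\[
C\Big(1+|c|+\frac1{\re c}\Big)^A(1+x^2)\big(\|\Phi\|_\infty+\|\Phi\|_{1/2}\big).
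\]
\end{prop}

\begin{proof}
For $c>0$ and $s\le x$ let $u_s(p)$ be the expected value of $\Phi$ at time $x$ for the solution of \eqref{riccati} started from $p$ at time $s$. We first continue $u_s$ in $c$.

Replace $Z$ by a step function which agrees with it on a grid of mesh $\epsilon$ in $[s,x]$. Then $u_s$ is replaced by the image of $\Phi$ under a product of operators of two kinds. Those of the first kind are compositions with M\"obius maps which do not depend on $c$. Those of the second kind are the Fourier multipliers $e^{-c\epsilon k^2}$. For $\re c>0$ all of them are contractions for $\|\cdot\|_{1/2}$, holomorphic in $c$. For $c>0$ the approximations converge to $u_s$ boundedly and pointwise as $\epsilon\to0$, by the continuity of the flow.

Let $J$ be a Schwartz function with zero integral which depends holomorphically on $c$. By Vitali's theorem, $\int u_sJ$ extends holomorphically to $\re c>0$, and
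\begin{equation}\label{pair}
\Big|\int u_sJ\Big|\le\|\Phi\|_{1/2}\|J\|_{-1/2}.
\end{equation}

Now we construct an approximate density of $q_s$. For $s=-r\le-1$ put
\[
\delta=r^{-3/4},\qquad y=r^{1/4}(q+\sqrt r),\qquad\tilde G_s\,dq=P(\delta,y)\,dy .
\]
The residual $J_s=\partial_s\tilde G_s+\partial_q((s+q^2)\tilde G_s)-c\,\partial_q^2\tilde G_s$ in the forward equation satisfies
\[
J_s\,dq=\sqrt r\,\Big(\tfrac34\delta^3\partial_\delta P-\mathcal OP+\delta\,\partial_y\big((y^2-\tfrac12)P\big)-\tfrac14\delta^2\partial_y(yP)\Big)dy,
\]
where $\mathcal OP=c\,\partial_y^2P+2\partial_y(yP)$. Let $\gamma(y)=(\pi c)^{-1/2}e^{-y^2/c}$. Then
\[
\mathcal O\gamma^{(j)}=-2j\gamma^{(j)},\qquad y\gamma^{(j)}=-\tfrac c2\gamma^{(j+1)}-j\gamma^{(j-1)}.
\]
So $\mathcal O$ is invertible on the $\mathbb C[c]$-span $\mathcal G$ of the $\gamma^{(j)}$ with $j\ge1$. We can therefore choose $P=\gamma+\delta P_1+\delta^2P_2$ with $P_1,P_2\in\mathcal G$ so that the terms of order $\delta$ and $\delta^2$ cancel. What remains is $r^{-7/4}$ times a polynomial in $\delta$ with coefficients in $\mathcal G$.

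For $s\ge-1$ put $\tilde G_s=\tilde G_{-1}$. Then $J_s$ is a linear function of $s$ with coefficients in $\mathcal G$. The Fourier transform of $\gamma^{(j)}$ has modulus $|k|^je^{-k^2\re c/4}$. Hence
\begin{equation}\label{res}
\|\tilde G_{-1}\|_{L^1}+\frac1{1+x^2}\int_{-\infty}^x\|J_s\|_{-1/2}\,ds\le C\Big(1+|c|+\frac1{\re c}\Big)^A .
\end{equation}

For $c>0$ the backward equation gives $\frac d{ds}\int u_s\tilde G_s=\int u_sJ_s$. As $s\to-\infty$, the function $\tilde G_s$ approaches in $L^1$ a probability density supported in $(-\infty,-4|s|^{1/4}]$. On this set $u_s\to\E\Phi(q_x)$ uniformly. Thus
\[
\E\Phi(q_x)=\int\Phi\,\tilde G_{-1}\,dq-\int_{-\infty}^x\Big(\int u_sJ_s\,dq\Big)ds .
\]
By \eqref{pair} and \eqref{res}, the right hand side is the required extension.
\end{proof}

\begin{theo}\label{airy}
For all $c>0$ and $m\in\Z$
\begin{equation}\label{Cm}
C_m(c)=6^{-cm^2}e^{i\pi m(1+c)/2}A_m(c).
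\end{equation}
In particular, for every $\beta>0$ the mean density of the stochastic Airy operator has the expansion \eqref{rhoexp} with these coefficients.
\end{theo}

\begin{proof}
We may assume that $m>0$. By It\^o's formula
\[
C_m(c)=\frac{y_m(1)}{e_m(1)}+\int_1^\infty\frac{\E(\partial_\tau+\cL-\mu_m)v_m}{e_m(\tau)}\,d\tau .
\]
The numerators are finite combinations of the $a_k$, with coefficients polynomial in $c$ and $1/\tau$. Under the integral these coefficients are $O(\tau^{-n})$, while $1/e_m=O(\tau^{|c|m^2})$, uniformly for bounded complex $c$.

As a function of $q$, $e^{ik\vp}$ has a seminorm $\|\cdot\|_{1/2}$ independent of $\tau$. So Proposition \ref{holo} extends $a_k(\tau)$ to $\re c>0$ with a bound of order $\tau^{4/3}$. Taking $n>r m^2+3$, we see that $C_m$ extends holomorphically to $\{\re c>0,\ |c|<r\}$ for every $r$. For $|c|\le1$ the extension is $O((\re c)^{-A})$.

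Let $Q(h)$ be the difference of the two sides of \eqref{Cm} at $c=1/h$. It is holomorphic for $\re h>0$. For $\re h\ge1$ we have $|c|\le1$ and $1/\re c\le|h|^2$, so $Q$ grows at most polynomially there. In Appendix A we deduce from the known formula for even $\beta$ that $Q(h)=0$ for all integers $h\ge m$. By Carlson's theorem $Q$ vanishes identically.
\end{proof}

\section{The trace formula}\label{traceS}

Let $V$ be a smooth real function on a compact interval, and let $\lambda_1<\lambda_2<\dots$ be the Dirichlet eigenvalues of \eqref{H} on this interval. Fix $\sigma>0$ and an energy $E$. We assume that there are interior points $x_-<x_+$ such that $V<E$ on $(x_-,x_+)$, $V>E$ outside $[x_-,x_+]$, and $F_\pm:=|V'(x_\pm)|>0$. Put
\begin{gather*}
S=2\int_{x_-}^{x_+}\sqrt{E-V}\,dx,\qquad T=\int_{x_-}^{x_+}\frac{dx}{\sqrt{E-V}},\\
\ell_\pm=\Big(\frac{\hbar^2}{F_\pm}\Big)^{1/3},\qquad D_\hbar=\frac{3\sigma^2}4\int_{x_-+\ell_-/4}^{x_+-\ell_+/4}\frac{dx}{E-V}.
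\end{gather*}
With $c_\pm$ as in \eqref{Am}, $D_\hbar-(c_-+c_+)\log(1/\hbar)$ converges as $\hbar\to0$. We write $\hat\chi(t)=\int\chi(\ve)e^{it\ve}d\ve$.

\begin{theo}\label{result}
Let $\chi$ be a Schwartz function such that $\hat\chi$ has compact support, and put $\mathrm{Tr}_\chi=\E\sum_j\chi\big((\lambda_j-E)/\hbar\big)$.

1) If the support of $\hat\chi$ does not meet $T\Z$, then $\mathrm{Tr}_\chi=O(\hbar^\infty)$.

2) If it meets $T\Z$ only at a point $mT$ with $m\ne0$, then as $\hbar\to0$
\[
\mathrm{Tr}_\chi=\frac T{2\pi}\,e^{imS/\hbar-m^2D_\hbar}\Big((-1)^me^{i\pi m(c_-+c_+)/2}A_m(c_-)A_m(c_+)\,\hat\chi(mT)+o(1)\Big).
\]
\end{theo}

We shall match the solutions coming from the two ends at a point $x_*$, taken from a fixed closed interval $I\subset(x_-,x_+)$ of positive length. Put $T_-=\int_{x_-}^{x_*}(E-V)^{-1/2}dx$ and $T_+=T-T_-$. We consider the energies
\[
\lambda=E+\hbar\ve,\qquad|\ve|\le\hbar^{-1/10},
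\]
and all estimates are uniform in $\ve$. We describe the left half of the interval and drop the index $-$ where possible. The right half is treated by reflection.

The substitution $x=x_-+\ell s$ turns $H\psi=\lambda\psi$ into \eqref{riccati}, with $c=c_-$ and
\[
W(s)=\frac{E-V(x_-+\ell s)}{F\ell}+\theta\ve,\qquad\theta=\hbar^{1/3}F^{-2/3}.
\]
The solution $q$ starts from $-\infty$ at a time $s_0\asymp-\hbar^{-2/3}$. For small $\hbar$ we have $W\le-\kappa|s|$ on $[s_0,-1]$ with a fixed $\kappa>0$. Moreover, $W(s)\to s$ locally uniformly with all derivatives. In the allowed region put $p=\sqrt{\lambda-V}$. Then
\begin{equation}\label{fg}
f=-\frac{\hbar V'}{4p^3},\qquad g=\frac{\sigma^2\hbar}{4p^3},\qquad\partial_\tau=\frac\hbar{2p}\partial_x,\qquad p^3\asymp\hbar\tau .
\end{equation}
So \eqref{bounds} holds uniformly in $\hbar$ and $x_*\in I$, up to the time $\tau_*\asymp1/\hbar$ which corresponds to $x_*$. Lemma \ref{L2} verifies the assumption of Proposition \ref{high}.

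\begin{lem}\label{connect}
For large $n$ we have $z_m(\tau_*)\to C_m(c_-)$ as $\hbar\to0$.
\end{lem}

\begin{proof}
For fixed $R$ the solution $q^R$ converges to its analogue for $W(s)=s$. Lemma \ref{forget} compares $q$ with $q^R$ uniformly in $\hbar$. Hence $q$ converges almost surely to the Airy diffusion, and for fixed $\tau'$ the number $z_m(\tau')$ converges to its Airy analogue. Now use part 3) of Corollary \ref{modes} for both diffusions and let $\tau'\to\infty$.
\end{proof}

To separate the harmonics we must know that their amplitudes vary little on the scale of the level spacing.

\begin{defin}
A function $Y(\ve)$ depending on $\hbar$ is called \emph{slow} if $Y=Y_1+O(\hbar^\infty)$, where $\partial_\ve^jY_1=O(\hbar^{j/6-A})$ for some $A$ and all $j\ge0$.
\end{defin}

Sums and products of slow functions are slow. If $Y$ is slow and $t$ lies outside the support of $\hat\chi$, then
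\begin{equation}\label{nonstat}
\int_{|\ve|\le\hbar^{-1/10}}\chi'(\ve)e^{it\ve}Y(\ve)\,d\ve=O(\hbar^\infty).
\end{equation}
Indeed, replace $Y_1$ by its Taylor polynomial of high degree at $0$. The function $\chi'(\ve)e^{it\ve}$ decays rapidly and is orthogonal on $\R$ to all polynomials.

Put $s_1=\hbar^{-1/10}$, and let $\tau_1\asymp\hbar^{-3/20}$ be the value of $\tau$ at $s=s_1$.

\begin{lem}\label{slow}
The functions $\E v_*(\tau_1,\vp_{\tau_1})$, $\int_{\tau_1}^{\tau_*}\mu_*$ and $e^{-imT_-\ve}Y_m$ are slow, where
\[
Y_m=y_m(\tau_1)\exp\int_{\tau_1}^{\tau_*}\mu_m .
\]
\end{lem}

\begin{proof}
We start with the expectations at time $\tau_1$. Put $R=\hbar^{-1/3}$. Outside an event of probability $O(\hbar^\infty)$ we have $R_0\le s_1$ and $|Z_s-Z_{-s_1}|\le s_1$ on $[-s_1,s_1]$. Then, by Lemma \ref{forget}, $q$ and $q^R$ make no passages before $-s_1$ and differ by at most $e^{-R}$ at that time. By \eqref{linear} the flow over $[-s_1,s_1]$ has Lipschitz constant at most $e^{Cs_1^3}$ on the circle, and $s_1^3=o(R)$. So the two phases at $s_1$ differ by $O(\hbar^\infty)$. Their second moments are bounded by a power of $1/\hbar$, so the exceptional event is negligible. We may therefore replace $q$ by $q^R$.

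In the equation for $q^R$ the parameter $\ve$ only adds the drift $\theta\ve$ to $Z$ on $[-R,s_1]$. By the Cameron--Martin formula we may set $\ve=0$ in this equation if we insert the factor $\exp(\ve\nu X-\ve^2\nu^2/2)$. Here $X$ is standard Gaussian and $\nu^2=\theta^2(R+s_1)/2c=O(\hbar^{1/3})$. The $j$-th derivative of this factor in $\ve$ has $L^2$ norm $O(\hbar^{j/6})$.

The remaining dependence on $\ve$ is through the change of variables from $q$ to $\vp$ at $s_1$ and through the symbols. By \eqref{fg} each derivative in $\ve$ costs at most $\hbar/(\lambda-V)=O(\hbar^{1/3})$ in these expressions. So $y_m(\tau_1)$ and $\E v_*(\tau_1,\vp_{\tau_1})$ are slow.

The integrals of $\mu_m-im$ and $\mu_*-1$ can be written as integrals in $x$ over an interval independent of $\ve$. The same rule shows that their $j$-th derivatives are $O(\hbar^{j/3}\log(1/\hbar))$. For $j\ge1$ the $j$-th derivatives of $\tau_1$ and of $\tau_*-T_-\ve$ are $O(\hbar^{j/6})$. For the latter we use that $\hbar\tau_*$ is a smooth function of $\lambda$ with derivative $T_-$ at $E$. Finally, the real part of $\int\mu_m$ is bounded above, so the exponential factor in $e^{-imT_-\ve}Y_m$ is slow as well.
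\end{proof}

\begin{proof}[Proof of Theorem \ref{result}]
Let $\cN(\lambda)$ be the expected number of eigenvalues not exceeding $\lambda$. It is bounded by a polynomial in $|\lambda|$ and $1/\hbar$, so
\begin{equation}\label{parts}
\mathrm{Tr}_\chi=-\int_{|\ve|\le\hbar^{-1/10}}\chi'(\ve)\,\cN(E+\hbar\ve)\,d\ve+O(\hbar^\infty).
\end{equation}
Let $\vp^\pm$ be the phases at $x_*$ of the solutions started at the two ends. They are independent and have densities. By the oscillation theorem, the number of eigenvalues not exceeding $\lambda$ is $\lfloor(\vp^-+\vp^+)/2\pi\rfloor$. The Fourier series of the fractional part converges boundedly, hence
\begin{equation}\label{count}
\cN(\lambda)=\frac{\E\vp^-+\E\vp^+}{2\pi}-\frac12+\sum_{k\ne0}\frac{a_k^-a_k^+}{2\pi ik},
\end{equation}
where $a_k^\pm=\E e^{ik\vp^\pm}$.

Fix a large $L$; in case 2) take $L>m^2(c_-+c_+)$. Choose $M$ by part 2) of Corollary \ref{modes}, with $M\ge|m|$ in case 2). Then choose $K\ge M$ by Proposition \ref{high}, and finally a large $n$. None of these choices depends on $x_*\in I$.

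Up to $O(\hbar^L)$ we may keep only $|k|\le K$ in \eqref{count}, substitute \eqref{invert}, discard the $y_j$ with $|j|>M$, and replace each remaining $y_j(\tau_*)$ by $Y_j$. The coefficients $b_{kj}(\tau_*)$ are polynomial in $\hbar$ and smooth in $\lambda$, so they are slow.

The mean phase $\E\vp^-$ equals $\E v_*(\tau_*,\vp^-)$ minus a finite combination of the $a_k^-$ with slow coefficients. By It\^o's formula
\[
\E v_*(\tau_*,\vp^-)=\E v_*(\tau_1,\vp_{\tau_1})+\int_{\tau_1}^{\tau_*}\mu_*+O(\hbar^L).
\]
The same holds for $\vp^+$. Lemma \ref{slow} now gives
\begin{equation}\label{double}
\cN(E+\hbar\ve)=\sum_{|j|,|l|\le M}e^{i(jT_-+lT_+)\ve}\,U_{jl}(\ve)+O(\hbar^L)
\end{equation}
with slow functions $U_{jl}$. The mean phases contribute only to the terms with $j=0$ or $l=0$. So for $m\ne0$
\[
e^{imT\ve}U_{mm}=Y_m^-Y_m^+\sum_{0<|k|\le K}\frac{b^-_{km}b^+_{km}}{2\pi ik}=\frac{1+O(\hbar)}{2\pi im}\,Y_m^-Y_m^+ .
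\]

We evaluate this term. The time $\tau=1$ corresponds to $s=(3/4)^{2/3}+o(1)$, and $\frac{3c}2\int_{1/4}^{(3/4)^{2/3}}ds/s=c\log6$. By \eqref{fg} it follows that
\[
D(\tau_*)+c_-\log6=\frac{3\sigma^2}4\int_{x_-+\ell_-/4}^{x_*}\frac{dx}{E-V}+o(1).
\]
Also $\tau_*^-+\tau_*^+=S/\hbar+T\ve+o(1)$. Lemma \ref{connect} and Theorem \ref{airy} then give
\begin{equation}\label{diag}
U_{mm}=\frac{e^{imS/\hbar-m^2D_\hbar}}{2\pi im}\Big((-1)^me^{i\pi m(c_-+c_+)/2}A_m(c_-)A_m(c_+)+o(1)\Big).
\end{equation}
The leading term does not depend on $x_*$.

It remains to remove the terms with $j\ne l$ from \eqref{double}. We have $jT_-+lT_+=lT+(j-l)T_-$, and $T_-$ is strictly increasing in $x_*$. So for each real $t$ we can choose $x_*\in I$ such that none of these frequencies equals $t$. They then avoid a neighbourhood of $t$. By a partition of unity we may assume that $\hat\chi$ is supported in one such neighbourhood.

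Insert \eqref{double} into \eqref{parts}. By \eqref{nonstat}, all terms are $O(\hbar^\infty)$ except the term $j=l=m$ in case 2). Since $L$ is arbitrary, this proves 1). Part 2) follows from \eqref{diag} and the identity $-\int\chi'(\ve)e^{imT\ve}d\ve=imT\hat\chi(mT)$.
\end{proof}

\section{The Bohr--Sommerfeld rule in the mean}\label{BS}

The first harmonic shows what is left of the quantization rule.

\begin{cor}
Let $\chi$ be a real Schwartz function such that $\hat\chi$ has compact support in $(-2T,2T)\setminus\{0\}$ and $\hat\chi(T)=1$. Then
\[
\mathrm{Tr}_\chi=-\frac T\pi\,\Gamma(1+c_-)\Gamma(1+c_+)\,e^{-D_\hbar}\Big(\cos\Big(\frac S\hbar+\frac\pi2(c_-+c_+)\Big)+o(1)\Big).
\]
\end{cor}

\begin{proof}
Split $\hat\chi$ into its parts on the two half-lines and apply Theorem \ref{result} with $m=\pm1$.
\end{proof}

Thus the oscillation survives at every noise level $\sigma$, with an amplitude of order $\hbar^{c_-+c_+}$. Its maxima occur where
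\[
S=2\pi\hbar\Big(j+\frac12-\frac{c_-+c_+}4\Big),\qquad j\in\Z .
\]
For $V(x)=x^2$ the data in Theorem \ref{result} are $S=\pi E$, $T=\pi$, $c_\pm=\sigma^2/(4\sqrt E)$ and $e^{-D_\hbar}\sim(\hbar/32E)^{\sigma^2/(2\sqrt E)}$.

\begin{remark}
If $c$ is rational with denominator $h$, then $A_m(c)=0$ exactly for $|m|>h$. When $c_-$ or $c_+$ has this form, the theorem gives only the upper bound $o(e^{-m^2D_\hbar})$ for these harmonics. In all other cases it gives their exact order.
\end{remark}

\section*{Appendix A: Match with \cite{DF} and \cite{DL}}

Here we prove \eqref{Cm} for $c=1/h$, where $h$ is a positive integer and $0\le m\le h$. Thus $\beta=2h$ is even.

Consider the Gaussian $\beta$-ensemble of size $N$ in the soft edge scaling. Theorem 1.1 of \cite{DL} states that the weighted mean of a product of characteristic polynomials, suitably normalized, converges pointwise to a multivariate Airy function. By \cite[Corollary 1.4]{DL} the correlation functions converge pointwise too. The limit of the one-point function, found in \cite{DF}, is a constant multiple of
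\[
\mathcal K(x)=\int_{\R^\beta}\prod_{j=1}^\beta e^{i(v_j^3/3-xv_j)}\prod_{j<k}|v_j-v_k|^{2c}\,dv .
\]
Our $x$ has the opposite sign to the variable of these papers. The integral is defined by ordering the variables and deforming the line into the upper half-plane at infinity.

We check that this limit is $\rho$. The two-point function is a multiple of $|x-x'|^\beta$ times the mean of the product of the $\beta$-th powers of two weighted characteristic polynomials. By the Cauchy--Schwarz inequality it is controlled by the means of the $2\beta$-th powers, which converge pointwise with the same normalization. By Baire's theorem, every interval therefore contains a subinterval on which the one- and two-point functions are bounded uniformly in $N$. The numbers of points in parts of such a subinterval have bounded second moments, and they converge in law by \cite[Theorem 1.1]{RRV}. So their means converge. Hence $\rho=\mathrm{const}\cdot\mathcal K$ on a dense set, and everywhere by continuity.

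We now repeat the saddle point computation of \cite{DF}. Put $v=\sqrt x\,y$ and move the ordered variables to the contour $y=t+i(t^2-1)/(t^2+1)$, $t\in\R$. On this contour $\re\,i(y^3/3-y)<0$ except at the saddle points $y=\pm1$, which it crosses in the directions $e^{\pm i\pi/4}$. By Laplace's method, $\mathcal K$ is a sum of complete asymptotic series, one for each way of dividing the variables between the two saddle points.

Let $d(r)=r+cr(r-1)$. By Mehta's integral \cite[Chapter 4]{Fo}, a group of $r$ variables at $\pm1$ has the leading factor
\[
\mathcal Z_r^\pm=\frac{e^{\mp ir\tau/2}}{r!}\Big(\frac{e^{\pm i\pi/4}}{\sqrt{2x^{3/2}}}\Big)^{d(r)}(2\pi)^{r/2}\prod_{j=1}^r\frac{\Gamma(1+jc)}{\Gamma(1+c)}.
\]
Up to a factor common to all $m$, the series containing $e^{im\tau}$ starts with $2^{2c(h^2-m^2)}\mathcal Z^+_{h-m}\mathcal Z^-_{h+m}$. Since $ch=1$, we have
\begin{gather*}
d(h+m)+d(h-m)-2d(h)=2cm^2,\qquad d(h+m)-d(h-m)=2m(3-c),\\
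\prod_{j=1}^m\frac{h-j+1}{h+j}\cdot\frac{\Gamma(2+jc)}{\Gamma(2-(j-1)c)}=A_m(c).
\end{gather*}
So the ratio of this leading term to the one with $m=0$ is
\[
e^{im\tau}\,(8x^{3/2})^{-cm^2}\,e^{-i\pi m(3-c)/2}A_m(c).
\]
The coefficients in an expansion of the form \eqref{rhoexp} are unique, and $8x^{3/2}=6\tau$. This proves \eqref{Cm} in the stated cases.

\section*{Appendix B: Degeneration to the classical cases}

The following comparisons are not used in the proofs. For $\sigma=0$ we have $c_\pm=D_\hbar=0$ and $A_m=1$. The formula of Theorem \ref{result} then becomes the Poisson sum of the Bohr--Sommerfeld rule.

The recursion of Lemma \ref{normal} gives $d_{0,1}=0$ and $d_{0,2}=(5c^2-9c+5)/18$. For $\beta=2$ and $\beta=1$, Theorem \ref{airy} therefore gives, respectively,
\[
\rho(x)=\frac{\sqrt x}\pi-\frac{\cos\tau}{4\pi x}+O(x^{-5/2}),\qquad
\rho(x)=\frac{\sqrt x}\pi+\frac{7+2\sin\tau}{32\pi x^{5/2}}+O(x^{-4}).
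\]
These agree with the expansions of the classical densities \cite[Chapter 7]{Fo},
\[
\rho_2(x)=\Ai'(-x)^2+x\Ai(-x)^2,\qquad\rho_1(x)=\rho_2(x)+\frac12\Ai(-x)\int_x^\infty\Ai(-t)\,dt .
\]
The value $\beta=1$ is not among those used in Appendix A, so it tests the analytic continuation.

\end{document}
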